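\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B_{\pm}}
\newcommand{\LL}{\mathcal L_{\pm}}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\numberwithin{equation}{section}

\begin{document}

\title[The Characterization Problem for even invariant factors]{On the Characterization Problem for plus-minus weighted Zero-Sum Sequences:\\ Groups with even Invariant Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite abelian group $G$, let $\B(G)$ be the monoid of plus-minus weighted zero-sum sequences over $G$. We prove that there is an absolute constant $N$ with the following property. If all invariant factors of $G$ are even and at least $N$, then the system of sets of lengths of $\B(G)$ characterizes $G$ among all finite abelian groups. There is no condition on the rank or on the relative sizes of the invariant factors. More generally, if all invariant factors of $G$ are even, then the system determines those which are at least $N$, with their multiplicities.
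\end{abstract}

\maketitle

\section{Introduction}\label{1}

Let $G$ be a finite abelian group. A finite unordered sequence of elements of $G$ is a plus-minus weighted zero-sum sequence if its terms can be given signs so that they add up to zero. Under concatenation these sequences form a monoid $\B(G)$, whose system of sets of lengths we denote by $\LL(G)$. Boukheche, Merito, Ordaz, and Schmid \cite{BMOS} showed that this monoid governs the factorization of norms in quadratic number fields with class group $G$. For further work on its arithmetic, see \cite{GHKZ,GK,MOS}.

Following a question of Narkiewicz, one would like to recover a class group from arithmetic alone. For unweighted zero-sum sequences, the system of sets of lengths is known to characterize groups of rank at most two \cite{GS} and the groups $C_n^r$ \cite{Zh}, apart from a few very small ones. Fabsits, Geroldinger, Reinhart, and Zhong \cite{FGRZ} took up the weighted version.

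\smallskip
\noindent
{\bf The Characterization Problem.} For which finite abelian groups $G$ does $\LL(G)=\LL(G')$, with $G'$ finite abelian, force $G\cong G'$?

\smallskip
They proved that cyclic groups of odd order $n\ge5$ have this property, and that $C_3$, $C_4$, and $C_2\oplus C_2$ share one system. Merito, Ordaz, and Schmid \cite{MOS} recovered the exponent of groups of odd order, up to small exceptions, and applied this to elementary $p$-groups with $p$ odd. A standard obstacle in higher rank is that the usual arguments start from the Davenport constant. Its value is unknown in general, and even the long-conjectured formula for $C_n^r$ is false \cite{GGWZ}.

In Section~\ref{4} we solve the Characterization Problem for all groups
\[
C_{n_1}\oplus\ldots\oplus C_{n_r}\qquad\text{with}\quad n_1\mid\ldots\mid n_r,\quad n_1\ \text{even},\quad n_1\ge N,
\]
where $N$ is an absolute constant (Theorem~\ref{main}). This includes every $2$-group without a cyclic direct summand of order between $2$ and $N$. If $n_1$ is even but small, we still recover all $n_i\ge N$. To our knowledge, no earlier characterization result, with or without weights, allows arbitrarily many distinct invariant factors. We do not compute $N$, and we do not settle the problem for groups having a small or an odd invariant factor.

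The proof does not use the Davenport constant. In Section~\ref{3} we show that certain long sets of lengths can only come from sequences containing a distinguished generating set with high multiplicity. The upper end of such a set is then described by distances in a Cayley graph. Two earlier ideas enter here. Large minimal distances for groups of even order were found in \cite{MOS}, and Lemma~\ref{girth} is a variant of the diameter bound of Klopsch and Lev \cite{KL}. In Section~\ref{4} we construct sets of lengths whose upper end records the division of the numbers $n_i/2$ by a prime. A suitable prime, supplied by an equidistribution estimate from \cite{MRSTT}, then separates the groups.

\section{Prerequisites}\label{2}

For integers $a,b$, we write $[a,b]$ for the set of integers between them. For real $x$, we set $x^+=\max\{x,0\}$ and write $\{x\}$ for the fractional part. All groups are finite abelian and written additively.

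\smallskip
\noindent
{\bf Sequences and sets of lengths.} Our notation is that of \cite{GHK,FGRZ}. Sequences over $G$ are elements of the free abelian monoid with basis $G$, and $|S|$ is the length of $S$. A \emph{signed sum} of $S=g_1\cdot\ldots\cdot g_\ell$ is an element $\pm g_1\pm\ldots\pm g_\ell$. For $G_0\subset G$, the monoid $\B(G_0)$ consists of the sequences over $G_0$ having $0$ as a signed sum. Its irreducible elements are called atoms, and there are finitely many of them. For $B\in\B(G)$, let $\mathsf L(B)$ be the set of all $\ell$ such that $B$ is a product of $\ell$ atoms. Then $\LL(G)=\{\mathsf L(B)\colon B\in\B(G)\}$.

Replacing a term $g$ by $-g$ does not change a set of lengths, so we identify the terms $g$ and $-g$ throughout. The only atom containing $0$ is $0$ itself, so removing zeros only translates a set of lengths. The atoms of length two are the squares $g^2$ with $g\ne0$. If $B$ is the product of atoms $A_1,\ldots,A_\ell$, then
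\begin{equation}\label{excess}
(|A_1|-2)+\ldots+(|A_\ell|-2)=|B|-2\ell .
\end{equation}

\smallskip
\noindent
{\bf Two auxiliary results.} Subset sums always include the empty sum.

\begin{lemma}\label{cube}
Let $S$ be the set of subset sums of nonzero elements $\psi_1,\ldots,\psi_b$ of a group. If $|S|\le b$, then $S$ is a union of cosets of $\langle\psi_j\rangle$ for some $j$.
\end{lemma}

\begin{proof}
Add the $\psi_j$ one at a time. At some step the set of subset sums does not grow. It is then invariant under that $\psi_j$, and it remains so.
\end{proof}

\begin{lemma}\label{equi}
As $Y\to\infty$, the proportion of primes $Y<K\le2Y$ for which $\{x/K\}$ lies in a given subinterval of the unit interval tends to the length of that subinterval, uniformly for $Y^2\le x\le Y^{10}$.
\end{lemma}

\begin{proof}
The equidistribution estimate in \cite[Section 1.3]{MRSTT} states, in particular, that for fixed $\varepsilon>0$ and real $y=O(\exp(\log^{3/2-\varepsilon}Y))$,
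\[
\sum_{Y<K\le 2Y,\ K\text{ prime}}e^{2\pi iy/K}=\int_Y^{2Y}e^{2\pi iy/t}\frac{dt}{\log t}+O\Big(\frac{Y}{\log^2Y}\Big).
\]
For $y=hx$ with a fixed integer $h\ne0$, integration by parts shows that the integral is $O(1)$. Now apply Weyl's criterion.
\end{proof}

\section{The upper End of long Sets of Lengths}\label{3}

We write every group in the form
\[
G\cong O\oplus C_{m_0}\oplus C_{2m_1}\oplus\ldots\oplus C_{2m_r},\qquad m_0\mid m_1\mid\ldots\mid m_r .
\]
Here $2m_1,\ldots,2m_r$ are the even invariant factors, $m_0$ is the largest odd invariant factor ($m_0=1$ if there is none), and $O=O(G)$ collects the remaining odd ones. Thus $2m_0,\ldots,2m_r$ are the even invariant factors of $C_2\oplus G$. We call $(m_0,\ldots,m_r)$ the \emph{chain} of $G$ and set
\[
M=M(G)=m_0+\ldots+m_r\qquad\text{and}\qquad d=M-2 .
\]

Let $E=\langle f_0\rangle\oplus\ldots\oplus\langle f_r\rangle$ with $\ord(f_i)=2m_i$, and let $u=m_0f_0+\ldots+m_rf_r$. A \emph{frame} of $G$ is an epimorphism $O\oplus E\to G$ with kernel $\{0,u\}$. Frames exist, because $u$ has order two and $u\notin2E$, so that $\langle u\rangle$ is a direct summand of $E$. The images of $f_0,\ldots,f_r$ are the \emph{generators} of the frame, and we denote them by the same letters. If $M\ge3$, they are nonzero and distinct up to sign.

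For $x\in E$, let $|x|_i\in[0,m_i]$ be the absolute value of the absolutely least $i$th coordinate of $x$. We set
\[
\|x\|=\sum_i|x|_i\qquad\text{and}\qquad w(x)=\prod_if_i^{|x|_i},
\]
where $w(x)$ is a sequence over $G$. Then $\|\cdot\|$ satisfies the triangle inequality, its parity is additive, and $\|u+x\|=M-\|x\|$.

\begin{lemma}\label{girth}
Let $G_0\subset G\setminus\{0\}$ be such that $\B(G_0)$ has an atom of length at least three, and let $\gamma$ be the least length of such an atom. Then $\gamma\le M(G)$. If $\gamma=M(G)$ and $O(G)=0$, then $G_0$ is, up to signs, the set of generators of a frame.
\end{lemma}

\begin{proof}
An atom of length at least three is not a square, so the elements of $G_0$ satisfy a linear relation with an odd coefficient. Let $G_1=\{g_1,\ldots,g_s\}\subset G_0$ be minimal with this property, let $\Lambda\subset\Z^s$ be its lattice of relations, and set $\Lambda_0=\Lambda\cap2\Z^s$. By minimality, $\langle g_1,\ldots,g_{s-1}\rangle$ has $2$-rank $s-1$. Hence $\langle G_1\rangle$ has $2$-rank at least $s-1$, and $(\Lambda:\Lambda_0)=2$.

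The group $H=\Z^s/\Lambda_0$ has $s$ invariant factors $n_1\mid\ldots\mid n_s$, all even. The nonzero element $v$ of $\Lambda/\Lambda_0$ is not in $2H$, whence $H\cong C_2\oplus\langle G_1\rangle$. Since $H$ embeds in $C_2\oplus G$, we get $\sum n_j\le2M$. Equality holds only if the $n_j$ are the numbers $2m_i$.

Let $e_1,\ldots,e_s\in H$ be the images of the unit vectors, let $H_j=\langle e_1,\ldots,e_j\rangle$, and let $t_j=(H_j:H_{j-1})$. The $t_j$ are even, because the $e_j$ form a basis of $H/2H$. Every element of $H$ has the form $\sum x_je_j$ with $|x_j|\le t_j/2$. A representation $v=\sum x_je_j$ gives an element $\prod g_j^{|x_j|}\in\B(G_0)$ which is not a square. Therefore $\gamma\le\sum|x_j|$ for every such representation, and $\gamma\le\sum t_j/2$.

Filtering $H/n_lH$ by the images of the $H_j$ shows that
\[
\prod_j\min\{n_j,n_l\}=|H/n_lH|\le\prod_j\min\{t_j,n_l\}.
\]
Since $\prod t_j=\prod n_j$, this yields $\prod_j\max\{t_j/n_l,1\}\le\prod_j\max\{n_j/n_l,1\}$. So a product of $s-l+1$ of the $t_j$ is at most $n_l\cdots n_s$. By Karamata's inequality for the exponential function, $\sum t_j\le\sum n_j$, with equality only if the $t_j$ are a permutation of the $n_j$. This proves $\gamma\le M$.

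Suppose that $\gamma=M$ and $O=0$. Then $\langle G_1\rangle=G$, the $t_j$ are a permutation of the $2m_i$, and $v$ has word length $\sum t_j/2$ in $\pm e_1,\ldots,\pm e_s$. We claim that the existence of an element $v$ of this word length forces the $e_j$ to be independent of orders $t_j$, and $v=\sum(t_j/2)e_j$. Indeed, both elements $v\pm(t_s/2)e_s$ must lie in $H_{s-1}$ and have word length $\sum_{j<s}t_j/2$ there. By induction they are equal, so $t_se_s=0$, and the claim follows. Thus $G_1$ is the set of generators of a frame.

An element $g\in G_0\setminus\pm G_1$ would have a preimage $x\in E$ with $2\le\|x\|\le M/2$. Then $g\,w(x)$ would be an atom of length in $[3,M-1]$, a contradiction.
\end{proof}

\noindent
{\bf Configurations.} Suppose that $M\ge3$, and fix a frame. Let $F$ be a sequence over $G$ which contains neither $0$ nor a generator. We fix preimages in $O\oplus E$ of its terms, and we form signed sums with these preimages.

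If a nontrivial subsequence $T$ of $F$ has a signed sum $h\in E$, then
\[
T\,w(h)\quad\text{(type I)}\qquad\text{and}\qquad T\,w(u+h)\quad\text{(type II)}
\]
lie in $\B(G)$. We call them \emph{blocks} on $T$. A sequence $T\prod f_i^{x_i}$ lies in $\B(G)$ if and only if it is a block on $T$ times a product of squares $f_i^2$. The type can be read off from the parities of the $x_i$, since all signed sums of $T$ agree modulo $2(O\oplus E)$ and $u\notin2E$. Hence every atom made of terms of $F$ and generators is a block, a square $f_i^2$, or the atom $U=w(u)$ of length $M$. For parity purposes, $U$ counts as type II.

A \emph{configuration} $\pi$ of $F$ is a family of blocks which are atoms and whose subsequences $T$ have product $F$. Its \emph{cost} is $c(\pi)=\sum_{A\in\pi}(|A|-2)$, and $\nu(\pi)$ is the number of its atoms of type II. Suppose that $F$ has a configuration. For $\varepsilon\in\{0,1\}$ we set
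\[
C(F,\varepsilon)=\{c(\pi)+nd\colon \pi\text{ a configuration},\ n\in\N_0,\ \nu(\pi)+n\equiv\varepsilon\bmod2\}
\]
and
\[
\T(F,\varepsilon)=\tfrac12\big(C(F,\varepsilon)-\min C(F,\varepsilon)\big)\subset\N_0 .
\]
The set $\T(F,\varepsilon)$ is closed under adding $d$. Its image in $\Z/d\Z$ is called the \emph{period}.

Consider sequences $B_j=FW_j\in\B(G)$, where $W_j$ consists of generators whose multiplicities have fixed parities and tend to infinity. A factorization of $B_j$ consists of a configuration $\pi$, of $n$ copies of $U$, and of squares. The parities fix $\nu(\pi)+n$ modulo $2$, say as $\varepsilon$, and both values of $\varepsilon$ can be arranged. Conversely, every pair $(\pi,n)$ of the right parity occurs for large $j$. By \eqref{excess}, for every $t$ and all large $j$ we have
\begin{equation}\label{limit}
\big(\max\mathsf L(B_j)-\mathsf L(B_j)\big)\cap[0,t]=\T(F,\varepsilon)\cap[0,t].
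\end{equation}

\noindent
{\bf Values.} Suppose in addition that $O=0$. We choose the preimage of each term $g$ so that $2\le\|g\|\le M/2$, and we set $\varphi_g=\|g\|-1\in[1,d/2]$. The \emph{value} of a block on $T$ with signed sum $h$ is the integer
\[
\frac12\Big(\sum_{g\text{ in }T}\|g\|+\|h\|\Big)-1\quad\text{for type I},\qquad
\frac12\Big(\sum_{g\text{ in }T}\|g\|-\|h\|\Big)\quad\text{for type II}.
\]
Values are nonnegative, and a block of type I has value at least $\varphi_g$ for each term $g$ of $T$. If $\val(\pi)$ is the sum of the values of the atoms of $\pi$, then
\begin{equation}\label{cost}
c(\pi)+nd=2\val(\pi)-\sum_{g\text{ in }F}\varphi_g+(\nu(\pi)+n)d .
\end{equation}
So the period is a translate of the set $V(F)\subset\Z/d\Z$ of values of configurations. Both blocks on a single term are atoms, and we have
\begin{equation}\label{sumset}
V(g)=\{0,\varphi_g\}\qquad\text{and}\qquad V(F_1)+V(F_2)\subset V(F_1F_2).
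\end{equation}

\begin{proposition}\label{transfer}
Let $\LL(G)=\LL(G')$ and $M(G)\ge3$.
\begin{enumerate}
\item $M(G')=M(G)$.
\item Suppose that $O(G')=0$. If $\T(F,\varepsilon)$ is defined over $G$ and its period has trivial stabilizer, then $\T(F,\varepsilon)=\T(F',\varepsilon')$ for some frame of $G'$, some sequence $F'$ over $G'$, and some $\varepsilon'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\T=\T(F,\varepsilon)$ have a period with trivial stabilizer, and take $B_j$ as in \eqref{limit}. Choose $B'_j\in\B(G')$ with $\mathsf L(B'_j)=\mathsf L(B_j)$, and delete its zeros. Passing to a subsequence, we may assume that each multiplicity in $B_j'$ is either constant or increases to infinity with constant parity. Let $G_0$ be the set of elements of the second kind.

If all atoms over $G_0$ had length two, then every longer atom would contain one of boundedly many terms of $B_j'$. By \eqref{excess}, the diameter of $\mathsf L(B'_j)$ would be bounded, although $\T$ is infinite. So there is a shortest atom $A$ over $G_0$ with $|A|\ge3$.

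Since $B'_j$ is $B'_1$ times a square, $|B'_j|-2\max\mathsf L(B'_j)$ is bounded. Let $e\in\T$. By \eqref{excess}, in a factorization of $B_j'$ of length $\max\mathsf L(B'_j)-e$ all but boundedly many terms lie in atoms of length two. For large $j$ we can therefore replace $|A|$ squares by two copies of $A$. Thus $e+|A|-2\in\T$. The stabilizer is trivial, so $d$ divides $|A|-2$, and Lemma~\ref{girth} gives
\[
M(G)\le|A|\le M(G').
\]
Taking $F$ trivial and $\varepsilon=0$, for which $\T=d\N_0$, we obtain 1.\ by symmetry. It follows that $|A|=M(G')$. If $O(G')=0$, then $G_0$ is the set of generators of a frame by Lemma~\ref{girth}, and 2.\ follows from \eqref{limit}.
\end{proof}

\begin{proposition}\label{odd}
If $\LL(G)=\LL(G')$, $M(G)\ge9$, and $O(G)=0$, then $O(G')=0$.
\end{proposition}

\begin{proof}
Assume that $o\in O(G')$ is nonzero, and fix a frame of $G'$. Choose $y=\sum y_if_i$ with $y_i\in[0,m_i]$ and $\sum y_i=4$. Choose a generator $e=f_i$ with $y_i\ge1$, and set $x=e-y$. Then $\|x\|=3$ and $\|x-e\|=4$. Consider
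\[
F=(o+x)\,o\,(o+e)^2 .
\]
Its period is a translate of the set of numbers $(c(\pi)-\nu(\pi)d)/2$, which we now list. No block lives on a single term, so a configuration either pairs the four terms or has only one atom.

The pairs $(o+x)o$ and $(o+e)^2$ have signed sums $x$ and $0$, and they give $3/2$ and $-1/2$. The pairs $(o+x)(o+e)$ and $o(o+e)$ have signed sums $x-e$ and $e$, and they give $5/2$ and $-1/2$. A block on $F$ has signed sum $\pm x$ or $\pm(x-2e)$, where $w(x-2e)$ is $w(x)$ or $e^2w(x)$. Such a block is divisible by $(o+e)^2$ in $\B(G')$, unless it has type II and $\|x-2e\|=5$. In that case it gives $-1/2$ again.

So the period is a translate of $\{0,2,3\}$. As $d\ge7$, this set contains no progression $p,p+\psi,p+2\psi$ with $\psi\ne0$, and its stabilizer is trivial. By Proposition~\ref{transfer} it is a translate of $V(F')$ for some $F'$ over $G$. Then $F'$ has at least two terms $g,g'$. But $\{0,\varphi_g\}+\{0,\varphi_{g'}\}$ has four elements or is such a progression, which contradicts \eqref{sumset}.
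\end{proof}

\section{On the Characterization Problem}\label{4}

Throughout this section, $K$ is an odd integer and $k=K+1$.

\begin{definition}\label{def}
A pair $(\varphi,\lambda)$ is \emph{$K$-realizable} in $G$ if $m_0=1$ and there are $a_1,\ldots,a_r\in\N_0$ with $Ka_i\le m_i$ such that
\[
\varphi=\sum_{i=1}^ra_i\qquad\text{and}\qquad\lambda=\sum_{i=1}^r\min\{a_i,\,m_i-Ka_i\}.
\]
We then set $\beta=d-K\varphi$ and note that $\beta\ge\lambda-1$. A \emph{relation} is a pair $(i,b)\in\Z^2$ with $|i|\le2k$, $|b|\le2(k+\lambda)$, and $i\varphi+b\equiv0\bmod d$. The triple $(K,\varphi,\lambda)$ is \emph{admissible} if
\begin{enumerate}
\item[(a)] $k\ge100$, $\lambda\ge10$, $\varphi\ge10(k^3+\lambda)$, and $\beta>k/2$;
\item[(b)] every relation $(i,b)$ with $i>0$ has $i\in\{K,2K\}$;
\item[(c)] $\lambda\ne k/2$ or $d\ne2K\varphi$.
\end{enumerate}
\end{definition}

For an admissible triple we have $K\varphi<d$, and a nonzero relation either equals $\pm(K,\beta)$ or has first coordinate $\pm2K$. The next proposition is the core of the paper.

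\begin{proposition}\label{core}
Let $\LL(G)=\LL(G')$ and $O(G)=O(G')=0$. If $(\varphi,\lambda)$ is $K$-realizable in $G$ and $(K,\varphi,\lambda)$ is admissible, then $(\varphi,\lambda)$ is $K$-realizable in $G'$.
\end{proposition}

\begin{proof}
For $p=(i,b)\in\Z^2$ we set $|p|=i+2b$ and $\tau(p)=i\varphi+b$. Let
\[
\Omega=\{p\in\N_0^2\colon|p|\le k\}\qquad\text{and}\qquad z=(1,k/2-\lambda),
\]
and let $P$ be the image of $\tau(\Omega\cup\{z\})$ in $\Z/d\Z$. Then $|P|\le k^2$, and $z\notin\Omega$ if and only if its second coordinate is negative. We proceed in five steps.

\medskip
\noindent{\bf A1.} \emph{The set $P$ has the following properties.}
\begin{enumerate}
\item[(i)] \emph{The map $\tau$ is injective modulo $d$ on $\Omega\cup\{z\}$. If $z\notin\Omega$, then neither $2\tau(z)$ nor $\tau(z)+\varphi$ lies in $P$.}
\item[(ii)] \emph{Let $p,p'\in\Omega$ and $p''\in\Omega\cup\{z\}$ with $\tau(p+p')\equiv\tau(p'')$. Then one of the following holds: $p+p'=p''\in\Omega$; or $p''=z\notin\Omega$ and $|p|,|p'|\ge k-2$; or $p+p'-p''$ has first coordinate $2K$. In particular, $p+p'\in\Omega$ whenever $|p'|\le k-3$.}
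\item[(iii)] \emph{If $\psi,\psi+\varphi,\ldots,\psi+l\varphi\in P$ with $l\ge1$, then $\psi\equiv\tau(p)$ for some $p\in\Omega$ with $|p|\le k-l$.}
\item[(iv)] \emph{No coset of a nontrivial subgroup is contained in $P$ and contains $\tau(k/2,0)$.}
\end{enumerate}

\emph{Proof of} {\bf A1}. (i) If $p-p'=(K,\beta)$ with $p,p'\in\Omega\cup\{z\}$, then $p$ has second coordinate $0$. So $p'=z$ and $\beta=\lambda-k/2$, contradicting $\beta\ge\lambda-1$. For $p\in\Omega\cup\{z\}$, the vectors $2z-p$ and $z+(1,0)-p$ have first coordinate in $[2-k,2]$. They are nonzero if $z\notin\Omega$, so they are not relations.

(ii) The vector $p+p'-p''$ is a relation with first coordinate at least $-k$. It is not $-(K,\beta)$, because $\beta>k/2$. If it is $(K,\beta)$, then $|p+p'|=|p''|+K+2\beta$. For $p''\in\Omega$ this exceeds $2k$, which is impossible. For $p''=z$ it equals $2k+2(\beta-\lambda)\ge2k-2$. In the third alternative, $p$ and $p'$ have first coordinates at least $k-2$.

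(iii) This follows from (i) and from (ii) with $p'=(1,0)$.

(iv) Suppose that $\tau(k/2,0)+\langle\psi\rangle\subset P$ with $\psi\ne0$. Write $\tau(k/2,0)\pm\psi\equiv\tau(p_\pm)$ with $p_\pm\in\Omega\cup\{z\}$. The relation $p_++p_--(k,0)$ is not $(K,\beta)$, since then $\{p_+,p_-\}=\{(k,0),(K,0)\}$ and $\beta=0$. It is not $-(K,\beta)$, since then one point is $z$ and the other is $(0,\lambda-\beta-k/2)\notin\Omega$. So $p_++p_-=(k,0)$. If one of the points is $z$, the other is $(K,0)$. In all cases both points have second coordinate $0$, so $\psi\equiv j\varphi$ with $0<|j|\le k/2$. The coset therefore contains $-i\varphi$ for some $i\in[1,k/2]$. If $-i\varphi\equiv\tau(p)$ with $p\in\Omega\cup\{z\}$, then $p=(K-i,\beta)$, which is impossible.

\medskip
Fix a frame of $G$. Let $g_0=f_0+\sum_{i\ge1}a_if_i$ and $F=g_0^k$, and set
\[
R=(k-2)\varphi+2\lambda\qquad\text{and}\qquad X=d+k-R<d-3\varphi .
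\]

\noindent{\bf A2.} \emph{We have $V(F)=P$, $\min C(F,1)=X=2\tau(z)-k\varphi+d$, and}
\begin{equation}\label{window}
\T(F,1)\cap[0,\varphi]=\{0,\lambda-1\}.
\end{equation}
\emph{For $p\in\Omega$, let $\kappa(p)$ be the least element of $C(F,1)$ coming from a configuration of value $\tau(p)$. Then}
\begin{equation}\label{kappa}
\begin{gathered}
\kappa(k/2,0)=d,\qquad\kappa(0,0)=(k+1)d-k\varphi,\\
\kappa(0,b)\ge2b-k\varphi+(k-2b+1)d ,
\end{gathered}
\end{equation}
\emph{and $\kappa(1,0)\ge(k-1)d-k\varphi$ if $\lambda\ne k/2$.}

\smallskip
\emph{Proof of} {\bf A2}. For $j\le K$ we have $\|jg_0\|=j\varphi$ if $j$ is even and $\|jg_0\|=j\varphi+1$ if $j$ is odd. Moreover,
\[
\|kg_0\|=k\varphi-2\sum_{i\ge1}(ka_i-m_i)^+=k\varphi-2(\varphi-\lambda)=R .
\]
If a block on at least three terms uses both signs, then $g_0^2$ splits off. The block $g_0^jw(jg_0)$ is a square for even $j$, and it is $g_0w(g_0)$ times a square for odd $j$. So the atoms of type I are $g_0w(g_0)$ and $g_0^2$, both of value $\varphi$.

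Each block $g_0^jw(u+jg_0)$ with $j\in[1,k]$ is an atom. Indeed, a proper factorization would contain an atom of type II on fewer terms, whose signed sum has norm at least $\|jg_0\|$. This is possible only if $j=k$ and that atom has $K$ terms from $F$. But then the factorization needs at least $M-(k-2)\varphi>M-R$ generators. These are all the atoms of type II. Their values are $\lfloor j/2\rfloor$ for $j\le K$ and $\tau(z)$ for $j=k$. Hence $V(F)=P$.

We now use \eqref{cost} and A1(i). A configuration of value $\tau(0,b)$ has $k-2b$ atoms of type II with $j$ odd. If $\lambda\ne k/2$, a configuration of value $\tau(1,0)$ has at least $k-2$ atoms of type II. The configuration consisting of $k/2$ squares has value $\tau(k/2,0)$ and $\nu=0$. This gives the statements on $\kappa$.

Elements of $C(F,1)$ with $\nu+n\ge3$ or with $\nu=0$ exceed $X+2\varphi$. Suppose that $\nu=1$ and $n=0$, that the atom of type II has $j$ terms from $F$, and that there are $i$ atoms of type I. The corresponding element is $X+2(\val(\pi)-\tau(z))$. The difference $\val(\pi)-\tau(z)$ is $0$ for $j=k$, and it is $(i-1)\varphi+\lambda-1$ for $j\in\{k-2,k-1\}$. For $j\le k-3$ we have $i\ge2$ and $j\ge k-2i$, so it is at least $(i-1)\varphi+\lambda-i>\varphi$. This proves the remaining claims.

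\medskip
By A1(iv), $P$ has trivial stabilizer. Proposition~\ref{transfer} yields a frame of $G'$, with the same $M$ and $d$, and $F',\varepsilon'$ such that $C(F',\varepsilon')=C(F,1)+\delta$ for an integer $\delta$. Costs are nonnegative, so $\delta\ge-X$. From now on we work in $G'$.

If a configuration $\pi$ of $F'$ gives the element $c\in C(F',\varepsilon')$, we call the residue of $(c-\delta-X)/2+\tau(z)$ modulo $d$ the \emph{class} of $\pi$. It differs from $\val(\pi)$ by a constant. The classes form the set $P$, and the least $c$ in the class $\tau(p)$ is $\kappa(p)+\delta$.

\medskip
\noindent{\bf A3.} \emph{The sequence $F'$ has exactly $k$ terms, each of norm $\varphi+1$. Moreover, $\varepsilon'=1$, $\delta=0$, and the class of a configuration is its value modulo $d$.}

\smallskip
\emph{Proof of} {\bf A3}. Let $\pi$ be a configuration with atoms on $T_1,\ldots,T_b$, of values $v_1,\ldots,v_b$. By \eqref{sumset} there are nonzero $\psi_j\in\Z/d\Z$ with $v_j+\psi_j\in V(T_j)$. For any such choice, the class of $\pi$ plus any subset sum of the $\psi_j$ lies in $P$. By Lemma~\ref{cube} and A1(iv), a configuration of class $\tau(k/2,0)$ has fewer than $k^2$ atoms. Therefore $d+\delta\ge|F'|-2k^2$.

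Suppose that a configuration of class $\tau(p)$ arises by covering $F'$ with $b$ blocks and factoring them into atoms. Allowing for one extra copy of $U$, we get $\kappa(p)+\delta\le|F'|+bM+d$, whence
\begin{equation}\label{blocks}
\kappa(p)\le bM+2d+2k^2 .
\end{equation}

We first note that if $d=2K\varphi$, then no term $g$ has $\varphi_g=d/2$. Otherwise, combine a block on $g^{-1}F'$ with each of the two atoms on $g$. This gives two classes differing by $K\varphi$, both satisfying \eqref{blocks} with $b=2$. All numbers in $\tau(\Omega\cup\{z\})$ lie in $[0,k\varphi]$, and only $K\varphi$ and $k\varphi$ are at least $K\varphi$. So one of the two classes is $0$ or $\varphi$. By Definition~\ref{def}(c) and A2, this contradicts \eqref{blocks}.

Now let $\pi$ have class $0$, with
\begin{equation}\label{deep}
c(\pi)+nd=\kappa(0,0)+\delta=k(d-\varphi)+d+\delta .
\end{equation}
Then $n\le1$ by minimality. Since $k\varphi<d+\varphi$, \eqref{blocks} shows that $\pi$ has $b\ge k-2$ atoms. Choose the $\psi_j$ as above. If $d=2K\varphi$, the preceding paragraph and \eqref{sumset} allow us to choose all $\psi_j\ne d/2$. All subset sums of the $\psi_j$ lie in $P$.

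Assume that one of them, say $\psi_1$, is $\tau(p_1)$ with $p_1\in\Omega$ and $|p_1|\ge k-2$. By A1(ii), at most ten elements $x\in P$ satisfy $x+\psi_1\in P$: namely $\tau(z)$, at most $4$, $1$, and $4$ elements for the three alternatives. The subset sums of $\psi_2,\ldots,\psi_b$ are among them. By Lemma~\ref{cube}, $P$ contains a subgroup $H=\langle\psi_j\rangle$. By A1(i), all elements of $H$ come from $\Omega$. If $0\ne p\in\Omega$ and $\tau(p)\in H$, then some multiple of $p$ leaves $\Omega$, so A1(ii) shows that $p$ has first coordinate at least $k-2$. Write $\psi_j\equiv\tau(p)$ and $2\psi_j\equiv\tau(p'')$ with $p,p''\in\Omega$. Then $2p-p''$ has first coordinate $2K$. So $p''$ has first coordinate at most $2$, which forces $p''=0$. Thus $p=(K,0)$, $d=2K\varphi$, and $\psi_j=d/2$, a contradiction.

By A1(i), at most one $\psi_j$ does not come from $\Omega$. Hence at least $k-3$ of them have the form $\tau(p_j)$ with $p_j\in\Omega$ and $1\le|p_j|\le k-3$. By A1(ii), $\sum|p_j|\le k$. So at least $k-6$ of the $\psi_j$ are equal to $\varphi$, and A1(iii) gives, for every $j$,
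\[
V(T_j)-v_j\subset\tau\big(\{p\in\Omega\colon|p|\le7\}\big).
\]
The set on the right has $20$ elements and contains no coset of a nontrivial subgroup. By Lemma~\ref{cube} and \eqref{sumset}, $|T_j|<|V(T_j)|\le20$.

Let $s_j\in[1,7]$ be the largest $|p|$ occurring for $T_j$. By A1(ii), $\sum s_j\le k$. If $s_j=1$, then $V(T_j)=v_j+\{0,\varphi\}$. In this case $T_j$ is a single term of norm $\varphi+1$, and its atom has type II and cost $d-\varphi$. If $s_j\ge2$, the atom has cost at most
\[
d+19\le s_j(d-\varphi)-(d-3\varphi).
\]
On the other hand, \eqref{deep} gives
\[
c(\pi)\ge k(d-\varphi)-X>k(d-\varphi)-(d-3\varphi).
\]
It follows that $b=k$ and that all $s_j=1$. Now \eqref{deep} reads $nd=d+\delta$, and $\delta>-d$ yields $n=1$ and $\delta=0$. Finally, $\nu(\pi)+n=k+1$ is odd and $\val(\pi)=0$.

\medskip
\noindent{\bf A4.} \emph{Only configurations consisting of a single atom of type II give the element $X\in C(F',1)$. The largest norm of a signed sum of $F'$ is $R$. For every term $g$, the largest norm of a signed sum of $g^{-1}F'$ is $K\varphi+1$.}

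\smallskip
\emph{Proof of} {\bf A4}. Suppose that $c(\pi)+nd=X$. Since $\tau(z)<3\varphi/2$, \eqref{cost} gives $\nu(\pi)+n=1$ and $\val(\pi)=\tau(z)$. So $\pi$ has at most one atom of type I, and such an atom has at most two terms from $F'$. If it exists, replace it by atoms of type II on single terms. The new configuration has $\nu\le3$ and a value $b\in[0,k/2-\lambda]$. Thus $\kappa(0,b)\le2b-k\varphi+3d$, contradicting \eqref{kappa}. So $\pi$ is a single atom $F'w(u+h)$, and $\|h\|=R$. A signed sum of larger norm would give an element of $C(F',1)$ below $X$.

Let $h_g$ be a signed sum of $g^{-1}F'$ of maximal norm. Then $\|h_g\|\ge R-\varphi-1>0$. Factor the block $(g^{-1}F')\,w(u+h_g)$ into $s+1$ atoms. None of them is $U$, and by maximality none is a square $f_i^2$. So $s<K$. Together with $g\,w(g)$, these atoms form a configuration with $\nu=1$, whose cost exceeds $X$ by
\[
\varphi-1+R-\|h_g\|-2s\le2\varphi .
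\]
This number is nonzero by the first paragraph, so it equals $2(\lambda-1)$ by \eqref{window}. Hence $\|h_g\|=K\varphi+1-2s$. If $s>0$, the factor of type II has at most $K-1$ terms from $F'$. Counting generators then gives $\|h_g\|\le(K-1)(\varphi+1)$, which is false since $\varphi>3K$. So $s=0$.

\medskip
\noindent{\bf A5.} \emph{We have $F'=g^k$ for an element $g$ with}
\[
\|g\|=\varphi+1,\qquad\|2g\|=2\varphi,\qquad\|Kg\|=K\varphi+1,\qquad\|kg\|=R .
\]

\emph{Proof of} {\bf A5}. Let $g,g'$ be terms of $F'$ with $g'\ne\pm g$, and choose signs so that $\|g-g'\|\le\|g+g'\|$. By \eqref{sumset} and A1(iii), $V(gg')\subset\{0,1,\varphi,2\varphi\}$. If $\|g-g'\|<2\varphi+2$, then $gg'w(g-g')$ is an atom of value $\varphi+\|g-g'\|/2$, and therefore $\|g-g'\|=2\varphi$. So in any case $\|g\pm g'\|\ge2\varphi$. In each coordinate, one of the numbers $|g\pm g'|_i$ equals $\big||g|_i-|g'|_i\big|$ and the other is at most $|g|_i+|g'|_i$. It follows that
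\begin{equation}\label{overlap}
\sum_i\min\{|g|_i,|g'|_i\}\le2 .
\end{equation}

Assume that $F'=g_1^{t_1}\cdot\ldots\cdot g_l^{t_l}$ with $l\ge2$ terms that are distinct up to sign. Fix $j$ and apply A4 to a term $g\ne g_j$. By the triangle inequality, the contribution of $g_j^{t_j}$ to $h_g$ has norm at least $t_j(\varphi+1)-k$. Hence all copies of $g_j$ have the same sign, and $\|t_jg_j\|\ge t_j(\varphi+1)-k$. For all $x_1,\ldots,x_l\in E$, isolating the largest $|x_j|_i$ shows that
\[
\Big|\sum_jx_j\Big|_i\ge\sum_j|x_j|_i-2\sum_{j<j'}\min\{|x_j|_i,|x_{j'}|_i\}.
\]
With $x_j=t_jg_j$ and \eqref{overlap}, we obtain
\[
\Big\|\sum_jt_jg_j\Big\|\ge k(\varphi+1)-k^2-2k^3>R,
\]
contradicting A4. So $F'=g^k$.

The atom giving $X$ uses only one sign, since otherwise $g^2$ splits off. Thus $\|kg\|=R$. A signed sum of $g^K$ using both signs has norm at most $(K-2)(\varphi+1)$, so A4 gives $\|Kg\|=K\varphi+1$. The inequality
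\begin{equation}\label{triangle}
\|Kg\|\le\|g\|+\tfrac{K-1}2\|2g\|
\end{equation}
now shows that $\|2g\|\in\{2\varphi,2\varphi+2\}$. In the second case, $g^2w(u+2g)$ is an atom of value $0$. With $k-2$ atoms of type II on single terms, it gives $\kappa(0,0)\le(k-1)d-k\varphi$, contradicting \eqref{kappa}. So $\|2g\|=2\varphi$.

\medskip
It remains to read off the coordinates of $g$. Let $(m'_i)$ be the chain of $G'$ and set $a'_i=|g|_i$. Since $|2g|_i=2a'_i-2(2a'_i-m'_i)^+$, there is one index $j$ with $2a'_j=m'_j+1$, and $2a'_i\le m'_i$ for all $i\ne j$. Equality holds in \eqref{triangle}, hence in each coordinate. For the index $j$ this gives
\[
\frac{m'_j+1}2+\frac{K-1}2(m'_j-1)=|Kg|_j\le m'_j,
\]
so $m'_j=a'_j=1$. Thus $m'_0=1$, and we may assume that $j=0$. For $i\ge1$ it gives $Ka'_i=|Kg|_i\le m'_i$. Finally, $\sum_{i\ge1}a'_i=\varphi$, and $\|kg\|=R$ says that $\sum_{i\ge1}(ka'_i-m'_i)^+=\varphi-\lambda$. Equivalently, $\sum_{i\ge1}\min\{a'_i,m'_i-Ka'_i\}=\lambda$.
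\end{proof}

Admissible triples are easy to find.

\begin{lemma}\label{adm}
Let $Y$ exceed a suitable absolute constant, let $m_0=1$, and let $\emptyset\ne I\subset[1,r]$ be such that $m_i\ge Y^{10}/2$ for all $i\in I$. For all but at most three primes $Y<K\le2Y$, the following holds. If $0\le m_i-Ka_i<2K$ for $i\in I$, if $a_i=0$ for $i\notin I$, and if $\lambda\ge10$ and $\beta>k/2$, then $(K,\varphi,\lambda)$ is admissible.
\end{lemma}

\begin{proof}
Set $A=\sum_{i\in I}m_i$. Then $A=K\varphi+\lambda$ and $\lambda\le4Y|I|\le8A/Y^9$, so Definition~\ref{def}(a) holds. If (c) fails, then $d=2A-k$, which determines $K$.

Let $(i,b)$ be a relation with $i>0$. Then $i\varphi+b=qd$ with $q\in\{1,2\}$, and
\[
\Big|\frac iK-\frac{qd}A\Big|=\frac{|i\lambda/K-b|}A\le\frac{5\lambda+2k}A<\frac1{8Y^2}.
\]
If distinct primes $K,K'$ have relations $(i,b),(i',b')$ with the same $q$, then $|i/K-i'/K'|<1/(KK')$. So $i/K=i'/K'$, and $K$ divides $i$. Therefore, for each $q$, at most one prime violates (b).
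\end{proof}

\begin{theorem}\label{main}
There is an absolute constant $N$ with the following property. Let $G$ be a finite abelian group with $\exp(G)\ge N$ whose invariant factors are all even, and let $G'$ be any finite abelian group with $\LL(G')=\LL(G)$.
\begin{enumerate}
\item The invariant factors of $G'$ are all even, and they have the same sum as those of $G$.
\item Every integer $n\ge N$ occurs equally often among the invariant factors of $G$ and of $G'$.
\item If all invariant factors of $G$ are at least $N$, then $G'\cong G$.
\end{enumerate}
\end{theorem}

\begin{proof}
We take $N$ so large that the estimates below hold. None of them depends on the groups. Since 3.\ follows from 1.\ and 2., it suffices to prove these.

1. We have $O(G)=0$ and $m_0=1$. By Propositions~\ref{transfer} and~\ref{odd}, $M(G')=M(G)$ and $O(G')=0$. Apply Lemma~\ref{adm} with $Y=m_r^{1/10}$ and $I=\{r\}$, choosing $a_r$ so that $0.6K\le m_r-Ka_r<1.6K$. Then $\beta\ge\lambda-1>k/2$, so we obtain an admissible triple. By Proposition~\ref{core}, the chain of $G'$ also begins with $1$. This proves 1.

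2. Suppose that the two chains differ. Remove their longest common final segment $\mathcal C$, which may be empty. The remaining chains have the same sum $W$, and their last entries are distinct. Call these entries $m<m'$. We assume that $2m'\ge N$ and derive a contradiction, which will prove 2.

Set $Y=(m')^{1/10}$, and let $Y<K\le2Y$ be a prime. For $n\in\N$ write $n=KQ(n)+\rho(n)$ with $\rho(n)\in[0,K-1]$. Set $\sigma(n)=\rho(n)/Q(n)$, with $\sigma(n)=\infty$ if $Q(n)=0$. Since $K+\sigma(n)=n/Q(n)$, we have $\sigma(n')\le\sigma(n)$ whenever $n\mid n'$. Moreover, for $0\le\theta\le1$ and $a\in[0,Q(n)]$,
\begin{equation}\label{lagrange}
\min\{a,n-Ka\}-\theta a\ge\min\{0,\rho(n)-\theta Q(n)\}.
\end{equation}

We will label $\{m,m'\}=\{n_*,n^*\}$ with $n_*\ge Y^{10}/2$, set $\theta=\min\{1,\sigma(n^*)\}$, and choose an integer $a_*$ such that
\begin{equation}\label{goal}
10\le n_*-Ka_*<2K\qquad\text{and}\qquad n_*-Ka_*<\theta a_* .
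\end{equation}
In the group whose remaining chain ends with $n_*$, we assign $Q(n)$ to each entry $n$ of $\mathcal C$, we assign $a_*$ to that last entry $n_*$, and we assign $0$ to all other entries. This gives a $K$-realizable pair $(\varphi,\lambda)$ with
\[
\lambda-\theta\varphi<\sum_{n\text{ in }\mathcal C}\big(\rho(n)-\theta Q(n)\big).
\]
In the other group, the entries $n$ of $\mathcal C$ are large multiples of $n^*$, so they have $\sigma(n)\le\theta$. The remaining entries divide $n^*$, so they have $\sigma(n)\ge\theta$. By \eqref{lagrange}, the pair $(\varphi,\lambda)$ is not $K$-realizable there. If $\beta>k/2$, and if $K$ is not one of the at most six primes excluded by Lemma~\ref{adm} for the two labellings, this contradicts Proposition~\ref{core}.

It therefore suffices to achieve \eqref{goal} and $\beta>k/2$ for more than six primes $K$. We distinguish two cases.

\smallskip
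\noindent
CASE 1: $m\le m'/1.9$.

Take $n_*=m'$, and choose $a_*$ with $0.6K\le m'-Ka_*<1.6K$. Then $\beta\ge\lambda-1>k/2$. If $\theta=1$, then \eqref{goal} is clear. Otherwise $\theta\ge K\rho(m)/m$, and
\[
\theta a_*\ge\rho(m)\,\frac{m'-1.6K}m .
\]
If $m\le Y^5$, this exceeds $1.6K$ whenever $K\nmid m$, that is, for all but at most five primes. If $m>Y^5$, it exceeds $1.6K$ whenever $\rho(m)\ge0.9K$. By Lemma~\ref{equi}, this holds for a proportion $0.1+o(1)$ of the primes.

\smallskip
\noindent
CASE 2: $m>m'/1.9$.

We look for primes with
\begin{equation}\label{three}
\rho(m')\ge0.55K,\qquad\rho(m)\ge10,\qquad\sigma(m)\ne\sigma(m').
\end{equation}
By Lemma~\ref{equi}, the first condition holds for a proportion $0.45+o(1)$ of the primes. The second fails only for divisors of $m(m-1)\cdots(m-9)$, hence for at most $100$ primes.

Suppose that the first condition holds and the third fails. Set $x=\gcd(m,m')$ and $q=m'/x$. Then $q\ge3$, because $1<m'/m<2$. From $mQ(m')=m'Q(m)$ we get $q\mid Q(m')$, and hence $\rho(m')=q\rho(x)$. This forces $q<K$, so that $x\ge Y^2$, and it forces $\{x/K\}<1/3$. By Lemma~\ref{equi}, this happens for a proportion at most $1/3+o(1)$ of the primes. So \eqref{three} holds for more than a tenth of them.

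For such a prime, let $n_*$ be that one of $m,m'$ for which $\sigma$ is smaller, and set $a_*=Q(n_*)$. Then $\theta=\sigma(n^*)<1$, and \eqref{goal} holds. If $n_*=m'$, then $\beta\ge\rho(m')-1$. If $n_*=m$, then $W\ge m'+1$ gives
\[
\beta=W-m-2+\lambda\ge(m'-m)+\rho(m)-1\ge\rho(m')-1 .
\]
The last step holds because $(m'-m)+\rho(m)$ is nonnegative and congruent to $m'$ modulo $K$. In both cases $\beta\ge0.55K-1>k/2$.
\end{proof}

We close with the consequence for norms. For a quadratic number field $L$, let $\mathsf N(L)$ be the multiplicative monoid of absolute values of norms of nonzero algebraic integers of $L$.

\begin{corollary}
Let $L$ and $L'$ be quadratic number fields such that $\mathsf N(L)$ and $\mathsf N(L')$ have the same system of sets of lengths. If the class group of $L$ is nontrivial and all its invariant factors are even and at least $N$, then $L$ and $L'$ have isomorphic class groups.
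\end{corollary}

\begin{proof}
Conjugation acts as $-1$ on the class group $G$ of $L$. So by \cite[Theorem 7.1]{BMOS} there is a transfer homomorphism $\mathsf N(L)\to\B(G)$, and the system of sets of lengths of $\mathsf N(L)$ is $\LL(G)$. The same applies to $L'$, and Theorem~\ref{main} gives the assertion.
\end{proof}

\end{document}
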